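\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
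\newcommand{\HS}{\check H^*_{S^1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Periodic solutions near degenerate orbits of equilibria]{Branches and multiplicity of periodic solutions near degenerate orbits of equilibria of symmetric Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic solutions of $\dot z=J\nabla H(z)$ near an isolated, possibly degenerate orbit of equilibria of a compact Lie group, with arbitrary isotropy. We determine exactly when the equivariant gradient degree on the normal section jumps, and obtain global branches whenever it does. We also bound from below the number of closed trajectories on the nearby energy levels. This extends the theorems of Weinstein, Moser and Bartsch to singular Hessians.
\end{abstract}

\maketitle

\section{Introduction}

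Let $H\in C^2(\bR^{2N},\bR)$ and $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$. We are concerned with small periodic solutions of
\begin{equation}\label{HS}\tag{HS}
\dot z(t)=J\nabla H(z(t)).
\end{equation}

Near a non-degenerate equilibrium the theory is classical. Lyapunov's center theorem gives a family of periodic solutions for each non-resonant frequency. Weinstein \cite{W} and Moser \cite{M} allowed resonances and counted closed trajectories on each nearby energy level. Fadell and Rabinowitz \cite{FR} counted solutions of prescribed period, and Bartsch \cite{B2} extended the count on energy levels to indefinite resonances. Symmetric versions, at a fixed point of the group, are due to Montaldi, Roberts and Stewart \cite{MRS} and to Bartsch \cite{B1}. At a degenerate isolated equilibrium, Szulkin \cite{Sz} proved the existence of small periodic solutions, and Dancer and Rybicki \cite{DR} obtained global branches when the Brouwer index is non-zero. Counts in the presence of zero eigenvalues have been obtained by using first integrals \cite{BPT}, or for relative periodic orbits \cite{LT,O}.

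If $H$ is invariant under a compact Lie group $\Gamma$, equilibria come in orbits $\Gamma(z_0)$. Building on \cite{PRS1,PRS2}, Strzelecki \cite[Theorem 4.1]{St} proved that a connected family of periodic solutions emanates from an isolated orbit of equilibria. He assumes that the isotropy group $K=\Gamma_{z_0}$ is trivial, that the Brouwer index of $\nabla H$ on the normal space is non-zero, and that some non-resonant frequency has non-zero signature. The later results that we know of concern Newtonian systems. For non-degenerate or minimal orbits, sequences of solutions were found when $K$ is a torus \cite{KPR}, and when $K$ is $S^1$ or finite cyclic \cite{GKRS}; the latter paper asks for connected sets. Go\l\k{e}biewska, Rybicki and Stefaniak \cite{GRS} replaced the Brouwer index by the equivariant gradient degree for $\Gamma=S^1$ and finitely many equilibria. They raise the problem of Newtonian and Hamiltonian systems with an arbitrary compact Lie group.

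We improve the theorem of \cite{St} in two directions.
\begin{itemize}
\item Theorem \ref{T:branch} gives global branches for every $\Gamma$ and every $K$, with no non-resonance condition. The Brouwer index and the total signature may both vanish. By Proposition \ref{P:exact}, its hypothesis covers every case in which the equivariant degree on the normal section jumps.
\item Theorem \ref{T:count} counts closed trajectories on the nearby energy levels, assuming only that the critical groups of the equilibrium are non-trivial. To our knowledge this is new even for trivial $\Gamma$.
\end{itemize}
Here is a special case. Put $\mu=1+\frac12(\dim K-\rank K)$, so that $\mu=1$ when the identity component of $K$ is a torus, in particular when $K$ is finite.

\begin{Theorem}\label{T:intro}
Let $H$ be invariant under a unitary action of $\Gamma$. Let $\Gamma(z_0)$ be an isolated orbit of critical points such that $\nabla H$ has non-zero Brouwer index on the normal space at $z_0$. Put $A=\nabla^2H(z_0)$.
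\begin{enumerate}
\item[(a)] Let $i\beta$, $\beta>0$, be an eigenvalue of $JA$ on whose generalized eigenspace $A$ has non-zero signature. Then a connected family of non-stationary periodic solutions emanates from $z_0$, with (not necessarily minimal) periods tending to $2\pi/\beta$. Its continuation is unbounded in amplitude or period, or reaches another orbit of equilibria, or returns to $\Gamma(z_0)$ with another period.
\item[(b)] If $A\geq0$ and $JA$ has $2\nu$ non-zero eigenvalues, counted with multiplicity, then every level $H=H(z_0)+\varepsilon$ with small $\varepsilon>0$ carries at least $\nu/\mu$ closed trajectories near $z_0$ that are distinct modulo $\Gamma$.
\end{enumerate}
\end{Theorem}

Several ingredients are borrowed. The normal section comes from \cite{PRS1,St}, the use of spatio-temporal fixed spaces from \cite{MRS}, and the scheme of the global argument from Rabinowitz's alternative as used in \cite{DR}. Treating the period as a variable and measuring $S^1$-spaces by powers of the Euler class follows \cite{FR,FZ,B2}. What we add is a way around the non-injectivity of induction between Euler rings, which in \cite{St} is handled by admissible pairs, and a comparison of Conley indices in a thin window of action values which tolerates an arbitrary kernel.

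Section \ref{S:prel} collects the topological tools. Section \ref{S:var} reduces the problem to finite dimensions. The main theorems are stated and proved in Section \ref{S:main}. Section \ref{S:cor} contains simpler criteria and examples, and Section \ref{S:app} an application to molecular vibrations.

\section{Preliminaries}\label{S:prel}

In this section $G$ is a compact Lie group. Subgroups are always closed, $C_G(M)$ is the centralizer of $M$, and the trivial group counts as a torus.

\subsection{The Euler ring}
We refer to \cite[Chapter IV]{tD}. The Euler ring $U(G)$ is the free abelian group on the orbit types $[G/M]$. A finite pointed $G$-complex $Y$ has a class $\chi_G(Y)\in U(G)$, the alternating sum of its equivariant cells other than the base point, and $\chi_G(Y\wedge Y')=\chi_G(Y)\chi_G(Y')$. We say that $M$ \emph{occurs} in $y\in U(G)$ if the coefficient of $[G/M]$ in $y$ is non-zero.

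Restriction $\res_{G'}\colon U(G)\to U(G')$ to a subgroup and passage to fixed points $U(G)\ni y\mapsto y^M\in U(C_G(M))$ are ring homomorphisms. Induction $\ind^G\colon U(G')\to U(G)$, $[G'/M]\mapsto[G/M]$, is additive. It satisfies
\begin{equation}\label{frob}
\ind^G\chi_{G'}(Y)=\chi_G(G^+\wedge_{G'}Y),\qquad [G/G']\,y=\ind^G\res_{G'}y .
\end{equation}
Let $w(G)>0$ be the Euler characteristic of the quotient of $G$ by a maximal torus. By the Hopf--Samelson theorem \cite{HoSa}, $\chi(G/M)=w(G)/w(M)$ if $\rank M=\rank G$, and $\chi(G/M)=0$ otherwise.

\begin{Lemma}\label{L:ind}
\begin{enumerate}
\item[(a)] Let $Z\subset G'\subset G$ with $Z$ central in $G$, and let $y\in U(G')$. If $\res_Zy\ne0$, then $\ind^Gy\neq0$.
\item[(b)] Let $M$ be maximal among the subgroups occurring in $y\in U(G)$, and let $C=C_G(M)$. Then $y^M=m[C/(C\cap M)]$ with $m\neq0$, and the restriction of $y^M$ to a maximal torus of $C$ is non-zero.
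\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The group $Z$ acts on $G'/M$ with constant isotropy $Z\cap M$ and orbit space $G'/ZM$. Hence
\[
\res_Z[G'/M]=\chi(G'/ZM)\,[Z/(Z\cap M)].
\]
By the Hopf--Samelson theorem, the right side depends only on the conjugacy class of $M$ in $G$. So $\res_Z$ factors through $\ind^G$.

(b) By maximality only the term $[G/M]$ contributes to $y^M$, and $(G/M)^M=N_G(M)/M$. Since $CM$ has finite index in $N_G(M)$, this is a finite union of copies of $C/(C\cap M)$. The quotient of such a copy by a maximal torus $T$ of $C$ is $C/T(C\cap M)$, whose Euler characteristic is positive.
\end{proof}

For a representation $W$ let $S^W$ be its one-point compactification. The next lemma extends a computation made for $T=S^1$ in \cite{GRS}.

\begin{Lemma}\label{L:torus}
Let $T$ be a torus, $Q=T\times S^1$, and $0\ne d\in U(T)\subset U(Q)$. Let $W_\pm$ be complex representations of $Q$ on which $S^1$ acts with positive weights. If their subspaces of weight one have different dimensions, then $d\cdot\big(\chi_Q(S^{W_-})-\chi_Q(S^{W_+})\big)\neq0$.
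\end{Lemma}

\begin{proof}
We have $[Q/M][Q/M']=\chi(Q/MM')[Q/(M\cap M')]$, and $Q/MM'$ is a torus. So the product is $[Q/(M\cap M')]$ if $MM'=Q$, and zero otherwise. Thus $U(Q)$ is graded by the codimension of subgroups.

A non-trivial character $\alpha$ has $\chi_Q(S^{\bC_\alpha})=1-[Q/\ker\alpha]$. Hence the second factor equals $-\sum_\alpha m_\alpha[Q/\ker\alpha]$ plus terms of degree at least two, where $m_\alpha$ is the multiplicity of $\alpha$ in $W_-$ minus that in $W_+$. Write $d=\sum n_R[T/R]$ and choose $R_0$ of maximal dimension with $n_{R_0}\ne0$. The part of the product of degree $\operatorname{codim}R_0+1$ is
\[
-\sum_{\dim R=\dim R_0}\ \sum_\alpha n_Rm_\alpha\,\big[Q/\big((R\times S^1)\cap\ker\alpha\big)\big].
\]
The subgroup $(R\times S^1)\cap\ker\alpha$ projects onto $R$, and meets $S^1$ in a group whose order is the weight of $\alpha$. Add up the coefficients of the subgroups that project onto $R_0$ and meet $S^1$ trivially. The result is $-n_{R_0}\sum_{\alpha\text{ of weight }1}m_\alpha\neq0$.
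\end{proof}

\subsection{Equivariant Conley index and degree}
An isolated invariant set $S$ of an equivariant flow on a locally compact metric $G$-space has invariant index pairs $(P,P')$ in each of its neighborhoods. The pointed $G$-homotopy type of $P/P'$ is its Conley index. It is invariant under continuation, and takes products to smash products and disjoint unions to wedges. We also use the following facts; see \cite{Sa,FZ,B1} for the first two.

\begin{enumerate}
\item[(C1)] Intersecting an index pair with a closed flow-invariant subspace gives an index pair for the restricted flow. The equivalences between the quotients of different index pairs are defined by the flow, so they commute with the resulting inclusions.
\item[(C2)] For a Morse decomposition $S_1,\dots,S_l$ of $S$, listed from attractor to repeller, there are compact sets $P_0\subset\dots\subset P_l$ such that $(P_l,P_0)$ is an index pair for $S$ and $(P_j,P_{j-1})$ is one for $S_j$.
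\item[(C3)] Let $G(x)$ be an isolated critical orbit of an invariant $C^2$ function $\varphi$ on a finite-dimensional orthogonal representation. Its index for $-\nabla\varphi$ has the type of a finite $G$-complex \cite{Ge}. It equals $G^+\wedge_{G_x}Y$, where $Y$ is the index of $x$ for the restriction of $\varphi$ to the normal space \cite[Section 2.4]{PRS2}.
\item[(C4)] To a compact invariant set $\cK$ that is open in the critical set of $\varphi$, G\k{e}ba's degree \cite{Ge} assigns $\deg_G(\varphi,\cK)\in U(G)$. It is additive and vanishes for $\cK=\emptyset$. For an isolated critical orbit it is $\chi_G$ of the Conley index \cite{Ge,GR}, and for trivial $G$ it is the Brouwer degree of $\nabla\varphi$. If $\cK$ is compact, invariant and open in the set of critical pairs $(x,\lambda)$ of a family $\varphi_\lambda$ over an interval, then $\deg_G(\varphi_\lambda,\cK_\lambda)$ does not depend on $\lambda$.
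\end{enumerate}

\subsection{Borel cohomology}
Let $\check H^*$ be Alexander--Spanier cohomology with rational coefficients, reduced for pointed spaces. The Borel theory $\HS$ takes values in modules over $\bQ[u]$, $\deg u=2$. For a compact pointed $S^1$-space $Y$, let $a(Y)$ be the least degree of a non-torsion element of $\HS(Y)$.

By the localization theorem \cite[Chapter III, \S3]{tD}, the kernel of $\HS(Y)\to\HS(Y^{S^1})$ consists of torsion elements. Suppose that $S^1$ acts trivially on a finite complex $X$, that $q$ is the least degree in which $\check H^*(X)\neq0$, and that $W$ is a complex representation. Then the Thom isomorphism gives
\begin{equation}\label{thom}
a(X\wedge S^W)=q+2\dim_\bC W .
\end{equation}

\begin{Lemma}\label{L:nil}
Let $K$ be a compact Lie group and $\mu=1+\frac12(\dim K-\rank K)$. If $O=(K\times S^1)/M$ with $M\cap S^1$ finite, then $u^\mu=0$ in $\HS(O)$.
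\end{Lemma}

\begin{proof}
Let $L$ be the projection of $M$ to $K$ and $l=|M\cap S^1|$. Then $M=\{(\gamma,\tau):\theta(\gamma)\tau^l=1\}$ for a character $\theta$ of $L$. We have $\HS(O)=\check H^*(K/L)$, and $\pm lu$ is the Chern class of $K\times_L\bC_\theta$.

Choose maximal tori $T_L\subset T_K$ of $L$ and $K$. Pull-back to $K/T_L$ is injective in rational cohomology, because $\chi(L/T_L)\ne0$ \cite{BG}. The character $\theta|_{T_L}$ extends to $T_K$. So the pulled-back line bundle comes from $K/T_K$, a manifold of dimension $2\mu-2$.
\end{proof}

\section{Variational formulation}\label{S:var}

From now on we make two standing assumptions.
\begin{enumerate}
\item[\textbf{(H1)}] The compact Lie group $\Gamma$ acts on $\bR^{2N}$ by orthogonal maps commuting with $J$, and $H\in C^2(\bR^{2N},\bR)$ is $\Gamma$-invariant.
\item[\textbf{(H2)}] $\Gamma(z_0)$ is an orbit of critical points, isolated in $(\nabla H)^{-1}(0)$. We normalize $H(z_0)=0$.
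\end{enumerate}
Put $K=\Gamma_{z_0}$, $A=\nabla^2H(z_0)$, $\bV=(T_{z_0}\Gamma(z_0))^\perp$, and $h(x)=H(z_0+x)$ for $x\in\bV$. The origin is an isolated critical point of $h$. Let $X$ be its $K$-equivariant Conley index for $-\nabla h$. The groups $\check H^*(X)$ are the rational critical groups of $h$ at $0$.

Let $\cB=\{\beta>0: i\beta\text{ is an eigenvalue of }JA\}$ and $\Lambda=\{k/\beta:k\in\bN,\ \beta\in\cB\}$. For $\beta>0$ let $Z_\beta\subset\bC^{2N}$ be the generalized eigenspace of $JA$ for $i\beta$; it is zero if $\beta\notin\cB$. Let $\kappa(\beta)$ be the signature $m^+-m^-$ of the Hermitian form $\langle Aw,w\rangle$ on $Z_\beta$. For a subgroup $L\subset K$ and a character $\theta\colon L\to S^1$, let $\kappa(\beta;L,\theta)$ be its signature on
\[
\{w\in Z_\beta:\gamma w=\theta(\gamma)w\text{ for all }\gamma\in L\}.
\]

Solutions of \eqref{HS} with period $2\pi\lambda$ correspond to $2\pi$-periodic solutions of
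\begin{equation}\label{HSP}\tag{HS-P}
\dot z=\lambda J\nabla H(z).
\end{equation}
These are the critical points of
\[
\Phi(z,\lambda)=\cA(z)+\lambda\int_0^{2\pi}H(z)\,dt,\qquad \cA(z)=\frac12\int_0^{2\pi}J\dot z\cdot z\,dt .
\]
We call $\cA(z)$ the action of $z$. The functional is invariant under $G=\Gamma\times S^1$, acting by $((\gamma,e^{is})z)(t)=\gamma z(t+s)$. Let $\cN\subset C(S^1,\bR^{2N})\times(0,\infty)$ be the set of non-stationary solutions $(z,\lambda)$ of \eqref{HSP}.

\begin{Lemma}\label{L:apriori}
\begin{enumerate}
\item[(a)] If $(z,\lambda)\in\cN$ has minimal period $2\pi/k$ and $\|\nabla^2H\|\le c$ along $z$, then $k\le c\lambda$. Bounded closed subsets of $\overline\cN$ are compact.
\item[(b)] If $\cN\ni(z_j,\lambda_j)\to(z_0,\lambda_0)$, then $\lambda_0\in\Lambda$. If in addition $A$ is definite on $\bigoplus_{k\geq1}Z_{k/\lambda_0}$, then $\cA(z_j)\neq0$ for large $j$.
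\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The inequality is Yorke's \cite{Y}: by Wirtinger's inequality, $k\|\dot z\|_{L^2}\le\|\ddot z\|_{L^2}\le c\lambda\|\dot z\|_{L^2}$. So $\lambda$ stays away from $0$ on bounded sets, and compactness follows from the Arzel\`a--Ascoli theorem.

(b) Let $\bar z_j$ be the mean of $z_j$, $\delta_j=\|z_j-\bar z_j\|_\infty$ and $w_j=(z_j-\bar z_j)/\delta_j$. Then $\nabla H(z_j)=\nabla H(\bar z_j)+\delta_j(Aw_j+o(1))$ uniformly. Since $\nabla H(z_j)$ and $w_j$ have mean zero, $\dot w_j=\lambda_jJAw_j+o(1)$. So every subsequence has a further subsequence converging in $C^1$ to a non-zero solution $w=\operatorname{Re}\sum_{k\ge1}\hat w_ke^{ikt}$ of $\dot w=\lambda_0JAw$. Here $\hat w_k\in Z_{k/\lambda_0}$, whence $\lambda_0\in\Lambda$. Along this subsequence,
\[
\delta_j^{-2}\cA(z_j)\to\cA(w)=-\frac{\pi\lambda_0}2\sum_k\langle A\hat w_k,\hat w_k\rangle ,
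\]
which is non-zero in the definite case.
\end{proof}

We use the reduction of Amann and Zehnder \cite{AZ}. Let $\bE_0=\bR^{2N}$ be the space of constant loops. For $k\geq1$ let $\bE_k=\{\operatorname{Re}(we^{ikt}):w\in\bC^{2N}\}\cong\bC^{2N}$; on it $(\gamma,\tau)\in G$ acts as $\tau^k\gamma$. Give $\bE^n=\bE_0\oplus\dots\oplus\bE_n$ the $L^2$ scalar product, and let $\Pi$ be the orthogonal projection onto $\bE^n$.

Multiply $H$ by a radial cut-off function equal to $1$ on a prescribed ball, so that $\|\nabla^2H\|\le c$ everywhere. Fix $\lambda^*>0$ and $n>c\lambda^*$. For $v\in\bE^n$ and $0<\lambda<\lambda^*$ the equation
\[
J\dot y+\lambda(1-\Pi)\nabla H(v+y)=0,\qquad \Pi y=0,
\]
has a unique solution $y(v,\lambda)$, by the contraction principle in $L^2$. The map $y$ is equivariant, and it is $C^1$ into $H^1(S^1,\bR^{2N})$ by the implicit function theorem. It vanishes for constant $v$, and $D_vy(z_0,\lambda)=0$ because $A$ preserves Fourier modes. The $G$-invariant function $f(v,\lambda)=f_\lambda(v)=\Phi(v+y(v,\lambda),\lambda)$ satisfies
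\begin{equation}\label{red}
\nabla_vf=J\dot v+\lambda\Pi\nabla H(v+y),\qquad \partial_\lambda f=\int_0^{2\pi}H(v+y)\,dt .
\end{equation}
Hence $f$ is $C^2$, and $(v,\lambda)\mapsto(v+y,\lambda)$ is an equivariant homeomorphism from the set of critical pairs onto the set of solutions of the cut-off system with $\lambda<\lambda^*$. We identify these two sets. The Hessian of $f_\lambda$ at $z_0$ is $\cL_\lambda=J\frac d{dt}+\lambda A$, which acts on $\bE_k$ as the Hermitian matrix $ikJ+\lambda A$.

Fix $\lambda_0\in\Lambda$ and $0<\lambda_-<\lambda_0<\lambda_+<\lambda^*$ such that $I=[\lambda_-,\lambda_+]$ meets $\Lambda$ only in $\lambda_0$. Let $W_\pm\subset\bE_1\oplus\dots\oplus\bE_n$ be the negative spectral subspace of $\cL_{\lambda_\pm}$. It is a complex representation of $K\times S^1$. The following is an equivariant form of \cite[Proposition 3.6]{Sz}.

\begin{Lemma}\label{L:jump}
For $1\le k\le n$, the multiplicity of a character $\theta$ of $L\subset K$ in $W_-\cap\bE_k$, minus its multiplicity in $W_+\cap\bE_k$, equals $\kappa(k/\lambda_0;L,\theta)$.
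\end{Lemma}

\begin{proof}
The matrices $J$ and $A$ commute with $L$, so we may restrict everything to the $\theta$-eigenspace. Put $\beta=k/\lambda_0$. We have $ikJ+\lambda A=iJ(k+i\lambda JA)$, and $JA$ is skew-adjoint for the non-degenerate Hermitian form $iJ$. Hence $Z_\beta$ is orthogonal to the sum $Z'$ of the other generalized eigenspaces of $JA$, for all forms of this pencil.

On $Z'$ the pencil is non-degenerate for all $\lambda\in I$. On $Z_\beta$ it is non-degenerate for all real $\lambda\ne\lambda_0$, and so is $A$. Letting $\lambda\to\pm\infty$, we see that its Morse index on $Z_\beta$ is $m^-(A|_{Z_\beta})$ at $\lambda_+$ and $m^+(A|_{Z_\beta})$ at $\lambda_-$.
\end{proof}

The normal space of $\Gamma(z_0)$ in $\bE^n$ at $z_0$ is $\bW=\bV\oplus\bE_1\oplus\dots\oplus\bE_n$. Put $\psi(v,\lambda)=\psi_\lambda(v)=f(z_0+v,\lambda)$ for $v\in\bW$, and let $B_r$ be the closed ball of radius $r$ in $\bW$.

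\begin{Lemma}\label{L:slice}
For small $r$ and $\lambda\in I$, the critical points of $\psi_\lambda$ in $B_r$ give critical points of $f_\lambda$, and only $v=0$ gives a stationary solution. For $\lambda=\lambda_\pm$ the origin is the only critical point in $B_r$, and its $(K\times S^1)$-equivariant Conley index is $Y_\pm=X\wedge S^{W_\pm}$.
\end{Lemma}

\begin{proof}
The gradient of $f_\lambda$ is orthogonal to the $\Gamma$-orbits, and these are transverse to $z_0+\bW$ near $z_0$. Together with (H2), this proves the first statement.

Write $v=x+w$ with $x\in\bV$ and $w\perp\bV$. We have $\psi(x,\lambda)=2\pi\lambda h(x)$, and $\nabla_w\psi(x,\lambda)=0$ by $S^1$-invariance. Hence $\nabla_w\psi(x+w,\lambda_\pm)=\cL_{\lambda_\pm}w+o(|w|)$ as $(x,w)\to0$. The same formulas hold, uniformly, along the linear homotopy from $\psi_{\lambda_\pm}$ to $2\pi\lambda_\pm h(x)+\frac12\langle\cL_{\lambda_\pm}w,w\rangle$. Since $\cL_{\lambda_\pm}$ is invertible on the $w$-space, a small critical point of any member of the homotopy has $w=0$, and then $x=0$. Continuation and the product formula give the index.
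\end{proof}

Thus the jump of the degree on the normal section at $\lambda_0$ is
\begin{equation}\label{bif}
b_n=\chi_K(X)\cdot\big(\chi_{K\times S^1}(S^{W_-})-\chi_{K\times S^1}(S^{W_+})\big)\in U(K\times S^1).
\end{equation}
This expression does not involve the cut-off, and we use it for all $n\geq n_0$, where $n_0>\lambda_+\|A\|$ is fixed. For $k>n_0$ the matrices $ikJ+\lambda A$, $\lambda\in I$, are invertible. Therefore
\begin{equation}\label{stab}
b_n=b_{n_0}\cdot\chi_{K\times S^1}(S^{W'})
\end{equation}
for a complex representation $W'$ depending on $n$.

\section{Main results}\label{S:main}

For a subgroup $M\subset K\times S^1$, let $\cN^M$ be the set of $M$-fixed elements of $\cN$, and let $O_M=C_G(M)(z_0)\subset\Gamma(z_0)$. Let $\cC_M$ be the component of $\overline{\cN^M}$ containing $(z_0,\lambda_0)$; it is empty if this point is not in the closure.

\begin{Definition}
There is \emph{global bifurcation with symmetry $M$} at $(z_0,\lambda_0)$ if $\cC_M$ is unbounded or contains a stationary solution outside $O_M\times\{\lambda_0\}$.
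\end{Definition}

If $M$ is trivial or $\Gamma$ is abelian, then $O_M=\Gamma(z_0)$. The hypotheses of our two theorems are the following.

\begin{enumerate}
\item[\textbf{(H3)}] There are $\beta\in\cB$, a subgroup $L\subset K$, a character $\theta$ of $L$ and a torus $T\subset C_K(L)$ such that
\[
\chi_T(X^L)\neq0\quad\text{and}\quad\kappa(\beta;L,\theta)\neq0 .
\]
\item[\textbf{(H4)}] $\check H^*(X)\neq0$.
\end{enumerate}

By (C4), $\chi_T(X^L)$ is the $T$-equivariant gradient degree of $h|_{\bV^L}$ at $0$. For trivial $T$ it is the Brouwer index of the gradient of $h|_{\bV^L}$. In particular, if $\nabla h$ has non-zero Brouwer index, then (H4) holds, and (H3) holds with trivial $L$ and $T$ whenever $\kappa(\beta)\neq0$.

\begin{Theorem}\label{T:branch}
Assume \textup{(H1)--(H3)}. Put $\lambda_0=1/\beta$ and $M_0=\{(\gamma,\theta(\gamma)^{-1}):\gamma\in L\}$.
\begin{enumerate}
\item[(a)] There is global bifurcation at $(z_0,\lambda_0)$ with some symmetry $M\supset M_0$. If $T$ is central in $C_\Gamma(L)$, for instance if $T$ is trivial or $\Gamma$ is abelian, one can take $M=M_0$.
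\item[(b)] Some connected subset of $\cN^{M_0}$ has $(z_0,\lambda_0)$ in its closure. If $k\beta\notin\cB$ for all integers $k\geq2$, the minimal periods of the corresponding solutions of \eqref{HS} tend to $2\pi/\beta$ at this point.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T:count}
Assume \textup{(H1), (H2), (H4)}, and let $\lambda_0>0$ be such that $\sigma=\sum_{k\ge1}\kappa(k/\lambda_0)\neq0$. Put $\mu=1+\frac12(\dim K-\rank K)$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a sequence $\cN\ni(z_j,\lambda_j)\to(z_0,\lambda_0)$ with $H(z_j)=0$ and $\cA(z_j)=0$.
\item[(ii)] For every small $\varepsilon$ with $\varepsilon\sigma>0$, the level $H=\varepsilon$ carries at least $|\sigma|/\mu$ closed trajectories of \eqref{HS} that are distinct modulo $\Gamma$. They are given by elements of $\cN$ converging to $(z_0,\lambda_0)$ as $\varepsilon\to0$.
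\end{enumerate}
If $A$ is definite on $\bigoplus_{k\ge1}Z_{k/\lambda_0}$, then \textup{(ii)} holds.
\end{Theorem}

\begin{Remark}
For trivial $\Gamma$ and invertible $A$, the space $X$ is a sphere, and Theorem \ref{T:count} contains the theorems of Moser \cite{M} and Bartsch \cite{B2}. In \cite{B2} the first alternative asserts only $H(z_j)=0$. The additional condition $\cA(z_j)=0$ is what allows us to exclude (i) in the definite case, even when $A$ is singular. We do not claim connectedness under (H4) alone.
\end{Remark}

\subsection{Global branches}

\begin{Proposition}[Sufficient condition]\label{P:suff}
Let $M\subset K\times S^1$ and $C=C_G(M)$. If $\ind^Cb_n^M\neq0$ for all large $n$, then there is global bifurcation with symmetry $M$ at $(z_0,\lambda_0)$.
\end{Proposition}

\begin{proof}
Write $O=O_M$ and $\cS=\overline{\cN^M}$. Averaging over $M$ shows that $T_{z_0}O=(T_{z_0}\Gamma(z_0))^M$. Hence $O$ is open in $\Gamma(z_0)^M$, and its normal space in $(\bE^n)^M$ at $z_0$ is $\bW^M$. By (H2) and Lemma \ref{L:apriori}(b), the stationary elements of $\cS$ close to $O\times I$ lie in $O\times\{\lambda_0\}$.

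Suppose the conclusion fails. By Lemma \ref{L:apriori}(a), $\cS$ is locally compact and $C\cdot\cC_M$ is a finite, possibly empty, union of compact components of $\cS$. Its stationary elements lie in $O\times\{\lambda_0\}$. A compact component of a locally compact metric space has arbitrarily small compact open neighborhoods. Taking such neighborhoods and saturating them under $C$, we obtain a compact, relatively open, $C$-invariant set $\cK\subset\cS$ whose stationary elements lie in $O\times\{\lambda_0\}$ and which contains $\cS\cap(O\times\{\lambda_0\})$.

Cut off $H$ outside a ball containing $\Gamma(z_0)$ and all trajectories from $\cK$ in its interior. Choose $\lambda^*$ larger than $\lambda_+$ and than all parameters in $\cK$, and take $n$ large. Restrict $f$ to $(\bE^n)^M$. The critical pairs of this $C$-invariant restriction are the $M$-fixed solutions.

Over $(0,\lambda_-]$ and over $[\lambda_+,\lambda^*)$ the set $\cK$ has no stationary elements, so there it is compact and open in the set of critical pairs. It is empty over parameters near $0$ and near $\lambda^*$. By (C4), $\deg_C(f_{\lambda_\pm},\cK_{\lambda_\pm})=0$.

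Over $I$, the set $\cK\cup(O\times I)$ is compact and open in the set of critical pairs. Indeed, stationary solutions near $O\times I$ belong to it, while non-stationary ones can accumulate on $O\times I$ only at points of $\cK$, which is open in $\cS$. By (C4) again,
\[
\deg_C(f_{\lambda_-},O)=\deg_C(f_{\lambda_+},O).
\]
But by (C1), (C3), \eqref{frob} and Lemma \ref{L:slice}, the difference of these degrees is $\ind^Cb_n^M\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:branch}]
(a) The centralizer of $M_0$ in $G$ is $C_\Gamma(L)\times S^1$, and it contains $Q=T\times S^1$. We have $X^{M_0}=X^L$, and $\bE_1^{M_0}$ is the $\theta$-eigenspace of $L$. By Lemma \ref{L:jump}, the dimensions of the weight-one subspaces of $W_-^{M_0}$ and $W_+^{M_0}$ differ by $\kappa(\beta;L,\theta)\neq0$. Lemma \ref{L:torus} gives, for all $n\geq n_0$,
\[
\res_Qb_n^{M_0}=\chi_T(X^L)\cdot\big(\chi_Q(S^{W_-^{M_0}})-\chi_Q(S^{W_+^{M_0}})\big)\neq0 .
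\]
If $T$ is central in $C_\Gamma(L)$, then Lemma \ref{L:ind}(a) and Proposition \ref{P:suff} apply with $M=M_0$.

In general, since $b_{n_0}^{M_0}\ne0$, some subgroup containing $M_0$ occurs in $b_{n_0}$. Let $M$ be a maximal one, and put $C'=C_{K\times S^1}(M)$. By Lemma \ref{L:ind}(b), $b_{n_0}^M=m[C'/(C'\cap M)]$ with $m\ne0$. For $W'$ as in \eqref{stab}, the group $C'\cap M$ acts trivially on the even-dimensional space $(W')^M$. So \eqref{frob} gives $b_n^M=b_{n_0}^M$ for all $n\ge n_0$. This element induces to $m[C_G(M)/(C'\cap M)]\neq0$, and Proposition \ref{P:suff} applies.

(b) Take $M$ from (a). Let $\cU$ be a compact neighborhood of $O_M\times\{\lambda_0\}$ in $\overline{\cN^M}$, so small that it has no other stationary elements and does not contain $\cC_M$. By the boundary bumping lemma, the component $D$ of $(z_0,\lambda_0)$ in $\cU$ reaches the boundary of $\cU$. By the same lemma in the continuum $D$, any component of $D\setminus(O_M\times\{\lambda_0\})$ has a limit point in $O_M\times\{\lambda_0\}$. An element of $C_G(M)$ moves this point to $(z_0,\lambda_0)$, and moves the component to the required subset of $\cN^M\subset\cN^{M_0}$.

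Finally, let $\cN\ni(z_j,\lambda_j)\to(z_0,\lambda_0)$, with $z_j$ of minimal period $2\pi/k_j$. By Lemma \ref{L:apriori}(a) the $k_j$ are bounded. If $k_j=k$ infinitely often, Lemma \ref{L:apriori}(b) applied to $(z_j(\cdot/k),\lambda_j/k)$ gives $\lambda_0/k\in\Lambda$. This means that $lk\beta\in\cB$ for some $l\in\bN$. Under the non-resonance condition it forces $k=1$.
\end{proof}

The proof shows that (H3) implies $b_n\neq0$ at the level $1/\beta$. Conversely, every jump of the degree is accounted for by (H3).

\begin{Proposition}\label{P:exact}
If $b_n\neq0$ at the level $\lambda_0$, then \textup{(H3)} holds with $\beta=k/\lambda_0$ for some $k\in\bN$.
\end{Proposition}

\begin{proof}
Let $M$ be maximal among the subgroups occurring in $b_n$. Let $L$ be its projection to $K$, let $T$ be a maximal torus of $C_K(L)$, and put $Q=T\times S^1$. By Lemma \ref{L:ind}(b), $d\cdot\delta\neq0$, where $d=\chi_T(X^L)$ and $\delta=\chi_Q(S^{W_-^M})-\chi_Q(S^{W_+^M})$. By \eqref{frob}, some $R\subset T$ occurring in $d$ has $\res_{R\times S^1}\delta\neq0$. So for some $k$ the spaces $(W_\pm\cap\bE_k)^M$ are inequivalent representations of $R$.

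The non-zero space $\bE_k^M$ is the full eigenspace of a character of $L$. Hence some character $\theta'$ of $L'=LR$ has different multiplicities in $W_\pm\cap\bE_k$, and $\kappa(k/\lambda_0;L',\theta')\ne0$ by Lemma \ref{L:jump}. The torus $T$ centralizes $L'$. Finally, $\chi_T(X^{L'})=d^R$ is the sum of those terms of $d$ whose subgroup contains $R$, so it is non-zero.
\end{proof}

\subsection{Closed trajectories on energy levels}

\begin{proof}[Proof of Theorem \ref{T:count}]
The last assertion follows from the alternative and Lemma \ref{L:apriori}(b). So assume that (i) fails. We treat $\sigma>0$ and $\varepsilon>0$. For $\sigma<0$ and $\varepsilon<0$, exchange the roles of $\lambda_-$ and $\lambda_+$.

Fix a cut-off with $\|\nabla^2H\|\le c$ and a reduction with $\lambda^*>\lambda_0$. Take $I$ so short that no quotient of two of its points equals $k/k'$ with distinct positive integers $k,k'\le c\lambda^*$. By (H4), \eqref{thom} and Lemma \ref{L:jump},
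\begin{equation}\label{gap}
a(Y_-)-a(Y_+)=2\sigma .
\end{equation}

Put $e=2\pi\varepsilon$, $\rho(\lambda)=(\lambda-\lambda_-)(\lambda_+-\lambda)$ and $F_e=\psi-e\lambda$. Consider the $(K\times S^1)$-equivariant flow on $\bW\times I$ of the $C^1$ system
\begin{equation}\label{flow}
v'=-\nabla_v\psi,\qquad \lambda'=\rho(\lambda)\,(e-\partial_\lambda\psi).
\end{equation}
The faces $\bW\times\{\lambda_\pm\}$ are invariant. Along the flow $F_e'=-D_e$, where
\[
D_e=|\nabla_v\psi|^2+\rho(\lambda)(e-\partial_\lambda\psi)^2
\]
vanishes exactly at the rest points. At a solution $(z,\lambda)$ we have $\partial_\lambda\psi=2\pi H(z)$ and $\psi=\cA(z)+2\pi\lambda H(z)$, by \eqref{red}. So, by Lemma \ref{L:slice}, the rest points in $B_r\times I$ for $e\neq0$ are $(0,\lambda_\pm)$ and the non-stationary solutions of energy $\varepsilon$.

\smallskip
\emph{Step 1: an isolated invariant set.}
Since (i) fails, Lemmas \ref{L:apriori}(b) and \ref{L:slice} allow us to shrink $r$ so that $D_0+F_0^2$ vanishes on $B_r\times I$ only where $v=0$. Let $\cR_e$ be the set of rest points in $B_r\times I$ with $|F_e|\le2|e|\lambda_+$. By compactness, $\cR_e$ approaches $\{0\}\times I$ as $e\to0$. By Lemma \ref{L:apriori}(b), its non-stationary elements approach $(0,\lambda_0)$. We shall show that, for small $e$, they form at least $\sigma/\mu$ orbits of $K\times S^1$. We may assume that there are finitely many orbits.

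Choose $\delta\in(|e|\lambda_+,2|e|\lambda_+)$ with $\pm\delta\notin F_e(\cR_e)$, and put
\[
\cU=\{(v,\lambda)\in B_r\times I:|F_e|\le\delta\}.
\]
By compactness there is $\eta>0$, independent of small $e$, such that $D_e\geq\eta$ on the part of $\cU$ where $|v|\geq r/2$. Since $|v'|$ is bounded, $F_e$ drops by a fixed positive amount along any trajectory in $\cU$ that crosses the shell $r/2\le|v|\le r$. For small $e$ this amount exceeds $2\delta$, so no such crossing exists.

A full trajectory in $\cU$ has its limit sets in $\cR_e\cap\cU$, where $|v|<r/2$ and $|F_e|<\delta$. It therefore stays in $\{|v|<r,\ |F_e|<\delta\}$. Thus $\cU$ is an isolating neighborhood in $\bW\times I$. Let $S$ be its maximal invariant set, and let $Y$ be the $S^1$-equivariant Conley index of $S$.

\smallskip
\emph{Step 2: $a(Y)\geq a(Y_-)$.}
The set $S$ meets the face $\lambda=\lambda_-$ only in $(0,\lambda_-)$. By (C1) and Lemma \ref{L:slice} we get an inclusion $Y_-\subset Y$.

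On the $S^1$-fixed set $\bV\times I$, the first equation of \eqref{flow} reads $x'=-\lambda\nabla h(x)$, a time reparametrization of the flow of $-\nabla h$. As $F_e(0,\lambda)=-e\lambda$, it follows that $S^{S^1}=\{0\}\times I$. Moreover, if $(P,P')$ is an index pair of $0$ for $-\nabla h$, then $(P\times I,P'\times I)$ is an index pair of $\{0\}\times I$. By (C1), the inclusion $Y_-^{S^1}\subset Y^{S^1}$ is a homotopy equivalence.

By localization, a non-torsion class on $Y$ remains non-torsion on $Y^{S^1}$, hence on $Y_-^{S^1}$, and hence on $Y_-$. This proves the inequality.

\smallskip
\emph{Step 3: an upper bound for $a(Y)$.}
Group the rest points in $S$ by increasing values of $F_e$. This gives a Morse decomposition $S_1,\dots,S_l$, and a filtration $P_0\subset\dots\subset P_l$ as in (C2). The module $\HS(P_j,P_{j-1})$ is the direct sum of the cohomologies of the indices of the $(K\times S^1)$-orbits in $S_j$. We determine these summands.

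A non-stationary orbit has an index pair inside an invariant tubular neighborhood. The cohomology of the pair is a module over that of the neighborhood, so $u^\mu$ annihilates it by Lemma \ref{L:nil}.

Near $(0,\lambda_\pm)$ we have $e-\partial_\lambda\psi>0$. Deform \eqref{flow} linearly to $v'=-\nabla\psi_{\lambda_\pm}(v)$, $\lambda'=e\rho(\lambda)$. During the deformation the flow on the face is unchanged, and off the face $\lambda$ is strictly increasing. So the rest point stays isolated in a fixed neighborhood. For the flow $\lambda'=e\rho(\lambda)$ on $I$, the point $\lambda_+$ has index $S^0$, and $\lambda_-$ has the contractible index $[0,1]/\{1\}$. Hence $(0,\lambda_+)$ has index $Y_+$, and $(0,\lambda_-)$ has contractible index.

Let $(0,\lambda_+)\in S_{j_0}$, and let $m$ be the number of $j>j_0$ for which $S_j$ contains a non-stationary orbit. The exact sequences of triples show that $\HS(P_{j_0-1},P_0)$ is a torsion module and that $u^{\mu m}$ annihilates $\HS(P_l,P_{j_0})$.

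Take a non-torsion class of degree $a(Y_+)$ in the summand $\HS(Y_+)$ of $\HS(P_{j_0},P_{j_0-1})$. Its image $\xi\in\HS(P_{j_0},P_0)$ is non-torsion, because the kernel of this map is a quotient of $\HS(P_{j_0-1},P_0)$. The coboundary of $u^{\mu m}\xi$ in $\HS(P_l,P_{j_0})$ vanishes. So $u^{\mu m}\xi$ lifts to a non-torsion class in $\HS(P_l,P_0)=\HS(Y)$. Therefore
\[
a(Y_-)\le a(Y)\le a(Y_+)+2\mu m ,
\]
and \eqref{gap} gives $m\geq\sigma/\mu$.

\smallskip
\emph{Step 4: the trajectories are distinct.}
Let $(z,\lambda)$ and $(\tilde z,\tilde\lambda)$ be non-stationary elements of $\cR_e$ whose trajectories are related by $\gamma\in\Gamma$. As solutions of \eqref{HS} they have the same minimal period $2\pi\lambda/k=2\pi\tilde\lambda/\tilde k$, where $k,\tilde k\le c\lambda^*$ by Lemma \ref{L:apriori}(a). The choice of $I$ gives $\lambda=\tilde\lambda$, and so $\tilde z=\gamma z(\cdot+s)$ for some $s$. The means of $z$ and $\tilde z$ lie in a small ball around $z_0$ in $z_0+\bV$, which is a slice for the action of $\Gamma$. Hence $\gamma\in K$. Thus different $(K\times S^1)$-orbits give trajectories that are distinct modulo $\Gamma$, and (ii) holds.
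\end{proof}

\section{Corollaries}\label{S:cor}

We keep the assumptions (H1) and (H2). Taking $L$ and $T$ trivial in Theorem \ref{T:branch} gives the following statement, which is Theorem \ref{T:intro}(a).

\begin{Corollary}\label{C:brouwer}
If $\nabla h$ has non-zero Brouwer index at $0$ and $\kappa(\beta)\neq0$, then there is global bifurcation with trivial symmetry at $(z_0,1/\beta)$, and conclusion \textup{(b)} of Theorem \ref{T:branch} holds.
\end{Corollary}

The matrix $T_{1,\lambda}(A)$ of \cite{St} is the real form of $iJ-\lambda A$, the complex conjugate of $-(iJ+\lambda A)$. By Lemma \ref{L:jump}, assumption (A7) of that paper therefore says that $\kappa(\beta)\neq0$. So Corollary \ref{C:brouwer} is \cite[Theorem 4.1]{St} without the assumption of trivial isotropy, and with non-resonance used only for the minimal period.

\begin{Corollary}\label{C:criteria}
\begin{enumerate}
\item[(a)] If $K$ is abelian, $\chi_K(X)\neq0$ and $\kappa(\beta)\neq0$, then \textup{(H3)} holds for $\beta$.
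\item[(b)] If $0$ is a non-degenerate critical point or a local extremum of $h$, then \textup{(H4)} holds, and \textup{(H3)} holds with trivial $T$ whenever $\kappa(\beta;L,\theta)\neq0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Let $L$ be maximal among the subgroups occurring in $\chi_K(X)$, and let $T$ be the identity component of $K$. Then $\chi_T(X^L)\ne0$ by Lemma \ref{L:ind}(b). Since $L$ is abelian, $\kappa(\beta)=\sum_\theta\kappa(\beta;L,\theta)$, so some term is non-zero.

(b) In these cases every $X^L$ is a sphere.
\end{proof}

A Newtonian system $\ddot q=-\nabla V(q)$ corresponds to $H=\frac12|p|^2+V(q)$. Here $Z_\beta=\{(q,i\beta q):\nabla^2V(q_0)q=\beta^2q\}$, and $A$ is positive definite on this space. So $\kappa(\beta)>0$ for all $\beta\in\cB$. Part (a) extends the bifurcation criterion of \cite{GRS} from $\Gamma=S^1$ to all abelian isotropy groups and to general Hamiltonians. Part (b) answers the question about connected sets in \cite{GKRS} affirmatively, for every isotropy group.

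\begin{Corollary}\label{C:weinstein}
Assume \textup{(H4)}, and count trajectories modulo $\Gamma$.
\begin{enumerate}
\item[(a)] If $A\geq0$ and $JA$ has $2\nu$ non-zero eigenvalues, counted with multiplicity, then every level $H=\varepsilon$ with small $\varepsilon>0$ carries at least $\nu/\mu$ closed trajectories near $z_0$.
\item[(b)] For arbitrary $A$, either alternative \textup{(i)} of Theorem \ref{T:count} holds for some $\lambda_0$, or every such level carries at least $(m^+(A)-N)/\mu$ closed trajectories near $z_0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Split $\cB$ into classes of commensurable numbers. For each class choose $\lambda_0$ with $\lambda_0\beta\in\bN$ for all its members. Then $\sigma$ is the sum of $\kappa$ over the class. Apply Theorem \ref{T:count} to the classes with $\sigma>0$. The minimal periods of the resulting trajectories are close to numbers $2\pi\lambda_0/k$ with $k$ bounded, and these numbers differ for different classes. So, unless (i) occurs, there are at least $\mu^{-1}\sum_{\beta\in\cB}\kappa(\beta)$ trajectories.

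(a) If $A\geq0$, the non-zero eigenvalues of $JA$ are purely imaginary. The spaces $Z_\beta$ are mutually $A$-orthogonal, and $A$ is non-degenerate on each of them. Hence $A$ is positive definite on their sum. So (i) does not occur, and $\sum\kappa(\beta)=\nu$.

(b) The Morse index of $iJ+\lambda A$ is $N$ for small $\lambda>0$, and at most $2N-m^+(A)$ for large $\lambda$. By Lemma \ref{L:jump} its total decrease is $\sum\kappa(\beta)$, so this sum is at least $m^+(A)-N$.
\end{proof}

Part (a) gives Theorem \ref{T:intro}(b). By Corollary \ref{C:criteria}(b) it applies to every isolated orbit of local minima, and so extends Weinstein's theorem to degenerate minima. Part (b) is a quantitative counterpart of Theorem 1.1 in the corrected version of \cite{St}.

\begin{Example}
Let $\Gamma$ be trivial. For $(x,\zeta,q)\in\bR\times\bC\times\bR^m$ consider the Newtonian system with potential
\[
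V=\tfrac13x^3-x|\zeta|^2+\tfrac12|q|^2+V_1,
\]
where $V_1$ is a polynomial whose monomials have degree at least $2$ in $q$ and total degree at least $3$. The origin is an isolated critical point, and $V_1$ can be removed by continuation. The set $\{\frac13x^3-x|\zeta|^2\le0\}$ meets the unit sphere of $\bR\times\bC$ in an annulus and a disjoint disc. So $\check H^*(X)$ has rank one in degrees $1$ and $2$, and vanishes otherwise. The Brouwer index is zero, and \cite{DR,St} do not apply. The Hessian is singular, and \cite{W,M,B2} do not apply. Corollary \ref{C:weinstein}(a) gives $m$ closed trajectories on every small positive energy level.
\end{Example}

\begin{Example}
Some hypothesis on $X$ is necessary in both theorems. Let
\[
H=\tfrac13x^3+\tfrac12y^2+\tfrac12(1+x)(q^2+p^2),
\]
with conjugate pairs $(x,y)$ and $(q,p)$. The origin is the only equilibrium, $A\geq0$ and $\kappa(1)=1$. Since $\dot y=-x^2-\frac12(q^2+p^2)$ and $\dot x=y$, the only periodic solution is the origin.
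\end{Example}

\section{An application}\label{S:app}

Consider a molecule of $d\geq2$ atoms in $\bR^3$ with its center of mass at the origin. With the mass scalar product on the configuration space, the Hamiltonian is $H=\frac12|p|^2+V(q)$. The potential is invariant under $\Gamma$, the product of $O(3)$ and the group of permutations of identical atoms.

Let $q_0$ be a collision-free local minimum of $V$ whose orbit is isolated among the critical points, and assume that $V$ is $C^2$ near this orbit. The minimum may be degenerate. As the statements below are local, we may extend $V$ to an invariant $C^2$ function on the whole space.

The isotropy group $K$ of $z_0=(q_0,0)$ is the point group of the molecule. It is finite for a non-collinear configuration and has identity component $SO(2)$ for a collinear one. In both cases $\mu=1$. Theorem \ref{T:branch} and Corollaries \ref{C:criteria}(b) and \ref{C:weinstein}(a) give the following.
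\begin{enumerate}
\item Let $\beta^2>0$ be an eigenvalue of $\nabla^2V(q_0)$, and let $\theta$ be a character of a subgroup $L\subset K$ that appears in the complexified eigenspace. Then a connected family of vibrations with the spatio-temporal symmetry $(L,\theta)$ emanates from $q_0$, with periods tending to $2\pi/\beta$. There is no restriction on multiplicities or resonances.
\item Every energy level slightly above $V(q_0)$ carries at least $\rank\nabla^2V(q_0)$ small vibrations, no two of which are related by a symmetry. For a non-degenerate minimum this number is $3d-6$, or $3d-5$ in the collinear case.
\end{enumerate}
These motions are periodic in the inertial frame, and not only up to a rotation.

\begin{thebibliography}{99}

\bibitem{AZ} H. Amann, E. Zehnder, \emph{Periodic solutions of asymptotically linear Hamiltonian systems}, Manuscripta Math. 32 (1980), 149--189.

\bibitem{B1} T. Bartsch, \emph{Topological Methods for Variational Problems with Symmetries}, Lecture Notes in Math. 1560, Springer, 1993.

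\bibitem{B2} T. Bartsch, \emph{A generalization of the Weinstein--Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 691--718.

\bibitem{BG} J. C. Becker, D. H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem{BPT} P. Birtea, M. Puta, R. M. Tudoran, \emph{Periodic orbits in the case of a zero eigenvalue}, arXiv:0705.2361.

\bibitem{DR} E. N. Dancer, S. Rybicki, \emph{A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions}, Differential Integral Equations 12 (1999), 147--160.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{FR} E. Fadell, P. H. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.

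\bibitem{FZ} A. Floer, E. Zehnder, \emph{The equivariant Conley index and bifurcations of periodic solutions of Hamiltonian systems}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 87--97.

\bibitem{Ge} K. G\k{e}ba, \emph{Degree for gradient equivariant maps and equivariant Conley index}, in: Topological Nonlinear Analysis II, Birkh\"auser, 1997, 247--272.

\bibitem{GKRS} A. Go\l\k{e}biewska, M. Kowalczyk, S. Rybicki, P. Stefaniak, \emph{Periodic solutions to symmetric Newtonian systems in neighborhoods of orbits of equilibria}, arXiv:2109.11245.

\bibitem{GR} A. Go\l\k{e}biewska, S. Rybicki, \emph{Equivariant Conley index versus degree for equivariant gradient maps}, Discrete Contin. Dyn. Syst. Ser. S 6 (2013), 985--997.

\bibitem{GRS} A. Go\l\k{e}biewska, S. Rybicki, P. Stefaniak, \emph{Periodic solutions of autonomous $S^1$-symmetric Newtonian systems}, arXiv:2510.16073.

\bibitem{HoSa} H. Hopf, H. Samelson, \emph{Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen}, Comment. Math. Helv. 13 (1941), 240--251.

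\bibitem{KPR} M. Kowalczyk, E. P\'erez-Chavela, S. Rybicki, \emph{Symmetric Liapunov center theorem for orbit with nontrivial isotropy group}, arXiv:1810.09293.

\bibitem{LT} E. Lerman, T. F. Tokieda, \emph{On relative normal modes}, arXiv:math/9901102.

\bibitem{MRS} J. Montaldi, R. M. Roberts, I. Stewart, \emph{Periodic solutions near equilibria of symmetric Hamiltonian systems}, Philos. Trans. Roy. Soc. London Ser. A 325 (1988), 237--293.

\bibitem{M} J. Moser, \emph{Periodic orbits near an equilibrium and a theorem by Alan Weinstein}, Comm. Pure Appl. Math. 29 (1976), 727--747.

\bibitem{O} J.-P. Ortega, \emph{Relative normal modes for nonlinear Hamiltonian systems}, arXiv:math/0007077.

\bibitem{PRS1} E. P\'erez-Chavela, S. Rybicki, D. Strzelecki, \emph{Symmetric Liapunov center theorem}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1607.01143.

\bibitem{PRS2} E. P\'erez-Chavela, S. Rybicki, D. Strzelecki, \emph{Symmetric Liapunov center theorem for minimal orbit}, J. Differential Equations 265 (2018), 752--778.

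\bibitem{Sa} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.

\bibitem{St} D. Strzelecki, \emph{Periodic solutions of symmetric Hamiltonian systems}, Arch. Ration. Mech. Anal. 237 (2020), 921--950; corrected version, arXiv:1906.02463.

\bibitem{Sz} A. Szulkin, \emph{Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems}, Differential Integral Equations 7 (1994), 217--234.

\bibitem{W} A. Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems}, Invent. Math. 20 (1973), 47--57.

\bibitem{Y} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}

\end{document}
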